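\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Partitioned unordered 3-CNF games are {\sf PSPACE}-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the partitioned unordered CNF game, two players each own half of the variables of a formula and take turns assigning them, in any order they like. One player wants the formula to be true, the other wants it to be false. Schaefer proved in 1976 that this game is {\sf PSPACE}-complete for clauses of unbounded width. In 2018, Rahman and Watson showed that it is {\sf PSPACE}-complete for width $5$ and polynomial for width $2$, leaving widths $3$ and $4$ open. We close this gap: the game is {\sf PSPACE}-complete for width $3$, even if each variable occurs at most eleven times, and whichever players move first and last. As an application, we determine the Boolean relational clones over which the game is tractable.
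\end{abstract}

\section{Introduction}

\subsection{Related works}

A quantified Boolean formula describes a game in which two players, Satisfier and Falsifier, assign variables in a prescribed order. Finding the winner is {\sf PSPACE}-complete for 3-CNF formulas, as shown by Stockmeyer and Meyer in 1973~\cite{SM}, and polynomial for 2-CNF formulas, as shown by Aspvall, Plass and Tarjan in 1979~\cite{APT}. Board games rarely prescribe where the next move must be played, and in 1976 Schaefer~\cite{SchaeferGames} studied formula games without a fixed order. These come in two versions. In the \emph{shared} version, either player may assign any variable. In the \emph{partitioned} version, each variable has an owner, who alone may assign it.

The shared version contains the Maker-Breaker games, which correspond to positive formulas. Schaefer proved it {\sf PSPACE}-complete for width $11$. The width was lowered to $6$ by Ahlroth and Orponen in 2012~\cite{AO}, to $5$ by Rahman and Watson in 2018~\cite{RW}, and to $4$ by Galliot in 2025~\cite{Galliot}. For width $3$, Rahman and Watson conjectured that the game is tractable~\cite{RW3}. Galliot, Gravier and Sivignon confirmed this for positive formulas~\cite{GGS}.

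Less is known about the partitioned version. Schaefer~\cite{SchaeferGames} proved it {\sf PSPACE}-complete with no bound on the width. Rahman and Watson~\cite{RW} proved it {\sf PSPACE}-complete for width $5$ and polynomial for width $2$. To our knowledge, neither bound has been improved since. The progress on Maker-Breaker games does not apply here, as a partitioned game on a positive formula is trivial.

\subsection{Presentation of the results}

Let $\varphi$ be a formula whose variables lie in two disjoint sets $Y$ and $X$. Some elements of these sets may be absent from $\varphi$. Satisfier (she) owns $Y$ and Falsifier (he) owns $X$. They alternate, each move giving a value in $\{0,1\}$ to an unassigned variable of the player who moves. When all variables are assigned, Satisfier wins if $\varphi$ is true, and Falsifier wins otherwise. In the \emph{standard convention}, $|X|=|Y|$ and Satisfier starts, so Falsifier moves last.

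\begin{problem}{\sc Partitioned CNF}

\noindent Input: A CNF formula $\varphi$ and the sets $Y,X$, with $|X|=|Y|$.

\noindent Output: Whether Satisfier wins in the standard convention.
\end{problem}

Our main result shows that the threshold of hardness is width $3$.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
{\sc Partitioned CNF} is {\sf PSPACE}-complete for formulas whose clauses have at most three literals. This remains true if each variable occurs in at most eleven clauses and each variable of Falsifier occurs at most once with each sign.
\end{restatable}

The usual way to shorten clauses is to give auxiliary variables to Satisfier. It fails here. Falsifier must receive as many additional variables, and by playing these first he forces Satisfier to commit herself before she knows which values she needs. Our reduction therefore stretches each move of the original game into a long block of moves, so that the auxiliary variables only cause a small shift in timing.

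The difficulty is to read one bit from a block of Falsifier. This requires further variables of Satisfier. They must be fewer than the variables they read, and she must gain nothing by playing them early. We build such a \emph{reader} by addressing the block through rows and columns, a device familiar from Chen's encoding of the at-most-one constraint~\cite{Chen}. An early move in a reader either loses or gives Falsifier a harmless move in return. Sets in which moving first is punished are also used by Gledel and Oijid~\cite{GO} to control the order of play in avoidance games.

There are three other conventions, obtained by choosing who moves first and who moves last. If the same player does both, that player owns one more variable than the opponent.

\begin{restatable}{corollary}{orders}\label{cor:orders}
Theorem~\ref{thm:main} holds in all four conventions.
\end{restatable}

For a finite set $\Gamma$ of Boolean relations, let $\textsc{Partitioned}(\Gamma)$ be the same problem for conjunctions of constraints from $\Gamma$. A set of relations is \emph{Schaefer} if its members are all Horn, all dual Horn, all bijunctive, or all affine. A \emph{relational clone} is a set of relations closed under definitions by conjunction, equality and existential quantification.

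\begin{restatable}{theorem}{dichotomy}\label{thm:dich}
Let $\mathcal C$ be a Boolean relational clone, and fix any of the four conventions. If $\mathcal C$ is Schaefer, then $\textsc{Partitioned}(\Gamma)$ is in {\sf P} for every finite $\Gamma\subseteq\mathcal C$. Otherwise, it is {\sf PSPACE}-complete for some finite $\Gamma\subseteq\mathcal C$.
\end{restatable}

Section~2 contains two preliminary lemmas. Section~3 gives the reduction and derives Theorem~\ref{thm:main} from two further lemmas, one for each player, which are proved in Section~4. Section~5 proves Corollary~\ref{cor:orders} and Theorem~\ref{thm:dich}.

\section{Preliminaries}

Since nobody can take a variable from its owner, a player may decide on a value long before playing it. We say that the player \emph{books} the variable with that value. Bookings are made at the start of the game or after a move of the opponent, and they are never changed.

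\begin{lemma}\label{lem:book}
Suppose that a player has a booking rule under which, for every $j$, at least $j$ variables are booked before this player's $j$-th move. Then the player can ensure that each of their variables ends with its booked value.
\end{lemma}

\begin{proof}
Before the $j$-th move, the player has assigned only $j-1$ variables. Some booked variable is thus unassigned, and the player gives it its booked value.
\end{proof}

We also need the following form of Tseitin's encoding~\cite{Tseitin}.

\begin{lemma}\label{lem:tseitin}
Given a Boolean circuit $\Psi$ with input set $V$, one can construct in polynomial time a formula $\chi$ in 3-CNF on $V\cup W$, where $W$ is a nonempty set of new variables, such that:
\begin{itemize}
\item an assignment of $V$ satisfies $\Psi$ if and only if it extends to a satisfying assignment of $\chi$;
\item each variable of $V$ occurs in at most two clauses, and each variable of $W$ in at most seven.
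\end{itemize}
\end{lemma}

\begin{proof}
Rewrite $\Psi$ with binary AND and OR gates and unary NOT and copy gates. Do so in such a way that each input feeds at most one gate, each gate feeds at most two, and the output is a gate that feeds none. Introduce one variable per gate. A gate is defined by at most three clauses, and each of its arguments occurs in two of them. Add a unit clause for the output gate.
\end{proof}

\section{Proof of the main theorem}

We recall the statement.

\maintheorem*

\begin{lemma}\label{lem:member}
{\sc Partitioned CNF} is in {\sf PSPACE}.
\end{lemma}

\begin{proof}
The game tree has depth $|X|+|Y|$ and can be evaluated by depth-first search in polynomial space.
\end{proof}

\subsection{Construction of the formula}\label{sec:construction}

We reduce from the game of unbounded width.

\begin{theorem}[Schaefer~\cite{SchaeferGames}; see also~\cite{RW}]\label{thm:schaefer}
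{\sc Partitioned CNF} is {\sf PSPACE}-complete.
\end{theorem}

Let $\psi$ be an instance in which Satisfier owns $y_1,\dots,y_n$ and Falsifier owns $x_1,\dots,x_n$, with $n\ge1$. Apply Lemma~\ref{lem:tseitin} to $\psi$ to obtain $\chi$ and $W$. Let $w=|W|$, and let $N$ be the least multiple of $9$ with $N>w$. Write $[N]=\{1,\dots,N\}$. A \emph{cell} is a pair $(p,q)\in[N]^2$ with $\lceil p/9\rceil=\lceil q/9\rceil$. The $9N$ cells form $N/9$ squares of side $9$ along the diagonal.

For each $i\in[n]$, we create three sets of variables.

\paragraph{The block $Y_i$.} It consists of $N$ variables $y_{i,1},\dots,y_{i,N}$ of Satisfier, with the constraints $y_{i,j}\leftrightarrow y_{i,j+1}$ for $j<N$.

\paragraph{The block $Z_i$.} It consists of $9N$ variables of Falsifier, one variable $z_{p,q}$ for each cell $(p,q)$. We omit the index $i$ from the names of these variables and of the next ones.

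\paragraph{The reader $D_i$.} It consists of $8N$ variables of Satisfier. It is the union of two halves
\[
D_i^b=\{r^b_j,\ R^b_j,\ c^b_j,\ C^b_j : j\in[N]\},\qquad b\in\{0,1\}.
\]
Its constraints are the following, for both values of $b$:
\begin{align}
&R^b_j\leftrightarrow(R^b_{j-1}\vee r^b_j),\quad C^b_j\leftrightarrow(C^b_{j-1}\vee c^b_j)
   &&\text{for } j\in[N],\label{eq:prefix}\\
&R^b_j\leftrightarrow C^b_j &&\text{for } j\in[N] \text{ divisible by } 9,\label{eq:square}\\
&(r^b_p\wedge c^b_q)\rightarrow(z_{p,q}=b) &&\text{for each cell }(p,q),\label{eq:cell}\\
&R^0_N\leftrightarrow\neg R^1_N.\label{eq:out}
\end{align}
Here $R^b_0$ and $C^b_0$ stand for the constant $0$. The \emph{output} of $D_i$ is the variable $R^1_N$.

\medskip

The formula $\varphi$ is the conjunction of all these constraints and of $\chi$, in which $y_i$ is replaced by $y_{i,1}$ and $x_i$ is replaced by the output of $D_i$. Satisfier owns $W$. Falsifier also owns $w$ \emph{idle} variables, which occur in no clause. Each player thus owns $9nN+w$ variables.

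Each constraint involves at most three variables, and we write it in 3-CNF in the natural way. The numbers of occurrences are as follows.
\begin{itemize}
\item A variable $z_{p,q}$ occurs only in~\eqref{eq:cell}, once with each sign.
\item A variable $r^b_j$ or $c^b_j$ occurs in two clauses of~\eqref{eq:prefix} and nine of~\eqref{eq:cell}.
\item A variable $R^b_j$ or $C^b_j$ occurs in at most five clauses of~\eqref{eq:prefix} and in at most two of each of \eqref{eq:square}, \eqref{eq:out} and $\chi$.
\item A variable of $Y_i$ occurs in at most four clauses, and a variable of $W$ in at most seven.
\end{itemize}
So $\varphi$ meets the restrictions of Theorem~\ref{thm:main}. It is constructed in polynomial time.

\subsection{Sketch of the proof}

A move $y_i=c$ in the game on $\psi$ corresponds to Satisfier filling $Y_i$ with the value $c$. A move $x_i=b$ corresponds to Falsifier entering $Z_i$ with the value $b$. Entering a block gives him $9N$ moves. Satisfier matches them with the $8N$ moves of its reader and the $N$ moves of her next block. His idle variables delay him by $w<N$ moves, which is too little to make her choose twice in a row. Conversely, whatever she plays ahead of time is offset by moves that cost him nothing.

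The next two lemmas make this precise.

\begin{restatable}{lemma}{satwins}\label{lem:sat}
If Satisfier wins on $\psi$, then she wins on $\varphi$.
\end{restatable}

\begin{restatable}{lemma}{falwins}\label{lem:fal}
If Falsifier wins on $\psi$, then he wins on $\varphi$.
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:sat} and~\ref{lem:fal}, the games on $\psi$ and $\varphi$ have the same winner. Hardness follows from Theorem~\ref{thm:schaefer}, and membership from Lemma~\ref{lem:member}.
\end{proof}

\subsection{Properties of a reader}

We say that $r^b_p$ and $R^b_p$ \emph{cover} the variables $z_{p,q}$ of row $p$, and that $c^b_q$ and $C^b_q$ cover those of column $q$. Each variable of $Z_i$ is covered by four variables of each half of $D_i$.

\begin{lemma}\label{lem:reader}
Let $i\in[n]$ and $b\in\{0,1\}$.
\begin{enumerate}
\item[(a)] For each $z\in Z_i$, there is an assignment of $D_i$ with output $b$ that satisfies \eqref{eq:prefix}--\eqref{eq:out} whenever $z=b$, regardless of the rest of $Z_i$.
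\item[(b)] Consider an assignment of $D_i\cup Z_i$ with output $b$ that satisfies \eqref{eq:prefix}--\eqref{eq:out}. Then all variables of $D_i^{1-b}$ are $0$. Moreover, some $z\in Z_i$ has value $b$ and all four variables of $D_i^b$ covering $z$ are $1$.
\item[(c)] There is an injection $m:D_i\to Z_i$ such that each $t\in D_i$ covers $m(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $z=z_{p,q}$. Set $r^b_p=c^b_q=1$, and set all other $r$- and $c$-variables of both halves to $0$. Complete the assignment according to~\eqref{eq:prefix}. Constraint~\eqref{eq:square} holds because $\lceil p/9\rceil=\lceil q/9\rceil$. We have $R^b_N=1$ and $R^{1-b}_N=0$, so~\eqref{eq:out} holds and the output is $b$. The only instance of~\eqref{eq:cell} with a true premise requires $z=b$.

(b) By~\eqref{eq:out}, we have $R^b_N=1$ and $R^{1-b}_N=0$. Then $C^{1-b}_N=0$ by~\eqref{eq:square}, and all of $D_i^{1-b}$ is $0$ by~\eqref{eq:prefix}. Let $h$ be least with $R^b_{9h}=1$. By~\eqref{eq:square}, it is also least with $C^b_{9h}=1$. By~\eqref{eq:prefix}, there are $p,q\in\{9h-8,\dots,9h\}$ with $r^b_p=c^b_q=1$, and then $R^b_p=C^b_q=1$. The pair $(p,q)$ is a cell, so $z_{p,q}=b$ by~\eqref{eq:cell}.

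(c) Map $r^0_p,R^0_p,r^1_p,R^1_p$ to the four cells of row $p$ with $q-p\equiv1,2,3,4\pmod 9$. Map $c^0_q,C^0_q,c^1_q,C^1_q$ to the four cells of column $q$ with $q-p\equiv5,6,7,8\pmod 9$. No cell is used twice.
\end{proof}

\section{Proofs of Lemma~\ref{lem:sat} and Lemma~\ref{lem:fal}}

In both proofs, the winner on $\psi$ runs an imaginary game on $\psi$ and follows a winning strategy in it. We turn this game into a booking rule and check the hypothesis of Lemma~\ref{lem:book}. No assumption is made on how the opponent plays.

\subsection{Proof of Lemma~\ref{lem:sat}}

\satwins*

\begin{proof}
Satisfier books her variables as follows.
\begin{itemize}
\item Whenever her strategy plays $y_i=c$ in the imaginary game, she books all of $Y_i$ with the value $c$. This first happens at the start.
\item Whenever Falsifier plays in a block $Z_i$ for the first time, say $z=b$, she books $D_i$ according to Lemma~\ref{lem:reader}(a). She enters $x_i=b$ as his imaginary move and, unless the imaginary game is over, answers it there.
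\item When the imaginary game is over, its assignment satisfies $\psi$. She books $W$ with values that extend this assignment to a solution of $\chi$.
\end{itemize}

Consider the position before her $j$-th move, and let $k$ be the number of blocks $Z_i$ in which Falsifier has played. If $k=n$, all her variables are booked. Otherwise, she has booked $k$ readers and $k+1$ blocks, that is, $9Nk+N$ variables. Falsifier has played only in those $k$ blocks and in idle variables, so $j-1\le 9Nk+w$. As $N\ge w+1$, at least $j$ variables are booked.

By Lemma~\ref{lem:book}, she realises her bookings. Each block $Y_i$ is then constant. Each reader satisfies its constraints, and its output is the imaginary value of $x_i$. Finally, $\chi$ holds by the choice of $W$. Hence $\varphi$ is true.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:fal}}

\falwins*

\begin{proof}
To \emph{seal} $Z_i$ with $b$ is to book all its unbooked variables with the value $b$. A block $Z_i$ is \emph{pending} until it is sealed. Let $m$ be given by Lemma~\ref{lem:reader}(c) on each reader.

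At the start, Falsifier books his idle variables with the value $1$. He then reacts to the moves of Satisfier as follows.
\begin{enumerate}
\item If she plays in a block $Y_\ell$ for the first time, with value $c$, he enters $y_\ell=c$ as her imaginary move. His strategy answers $x_i=b$, and he seals $Z_i$ with $b$.
\item If she sets $t\in D_i^b$ to $0$ while $Z_i$ is pending, he books $m(t)$ with the value $b$.
\item If she sets $t\in D_i^b$ to $1$ while $Z_i$ is pending, he seals $Z_i$ with $1-b$. He then books all his remaining variables arbitrarily and applies no further rule.
\end{enumerate}
Other moves cause no booking. These rules are consistent: $m$ is injective, and until Rule~3 is applied, the pending blocks are exactly those whose variable $x_i$ is unassigned in the imaginary game.

\begin{claim}\label{cl:count}
After each move of Satisfier, Falsifier has booked at least as many variables as she has played.
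\end{claim}

\begin{proof}
After Rule~3 is applied, all his variables are booked. Before that, suppose she has played in exactly $k$ blocks $Y_\ell$. Then exactly $k$ blocks $Z_i$ are sealed. She has made at most $Nk$ moves in the former blocks, and at most $8Nk$ moves in the readers of the latter. These moves are matched by the $9Nk$ variables of the sealed blocks. Each of her moves in the reader of a pending block has caused a separate booking in that block, by Rule~2. Her remaining moves are in $W$, and they are matched by the $w$ idle variables.
\end{proof}

By Lemma~\ref{lem:book}, Falsifier realises his bookings.

\begin{claim}\label{cl:seal}
Suppose that $Z_i$ was sealed with $b$ and that the final assignment satisfies the constraints of $D_i$. Then the output of $D_i$ is $b$.
\end{claim}

\begin{proof}
Suppose that the output is $b'=1-b$. By Lemma~\ref{lem:reader}(b), some $z\in Z_i$ has value $b'$, and all variables of $D_i^{b'}$ covering $z$ are $1$. The seal books only the value $b$, so $z$ was booked by Rule~2. Hence $z=m(t)$ for some $t\in D_i^{b'}$ that Satisfier set to $0$. But $t$ covers $z$, a contradiction.
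\end{proof}

Assume for contradiction that the final assignment satisfies $\varphi$. If Rule~3 was applied to some $t\in D_i^b$, then the output of $D_i$ is $1-b$ by Claim~\ref{cl:seal}. Lemma~\ref{lem:reader}(b) then gives $t=0$, although Satisfier set $t=1$.

So Rule~3 was never applied. Satisfier has played in every block $Y_\ell$, and thus the imaginary game was completed. Each $Y_\ell$ is constant, so $y_{\ell,1}$ equals the imaginary value of $y_\ell$. By Claim~\ref{cl:seal}, the output of each $D_i$ equals the imaginary value of $x_i$. These values falsify $\psi$, so no assignment of $W$ satisfies $\chi$. This is a contradiction.
\end{proof}

\section{Applications}

\subsection{Changing the first and the last player}

\orders*

\begin{proof}
Membership is proved as before. For hardness, we still start from an instance $\psi$ in the standard convention, and we modify the construction in up to two ways.
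\begin{itemize}
\item If Falsifier is to move first, he receives one more idle variable.
\item If Satisfier is to move last, she receives one more variable $s$, which is not in $W$. The formula $\chi$ is then obtained by applying Lemma~\ref{lem:tseitin} to a circuit for $\psi\wedge(s=x_1\oplus\dots\oplus x_n)$.
\end{itemize}
The numbers of variables fit the chosen convention, and the bounds on occurrences still hold.

Suppose that Satisfier wins on $\psi$. She uses the rule of Lemma~\ref{lem:sat}. If $s$ exists, she books it together with $W$, giving it the parity of the imaginary values of the $x_i$. If Falsifier starts, he has made $j$ moves before her $j$-th move, and he has $w+1$ idle variables. The inequality $j\le 9Nk+w+1$ therefore still holds, and the proof is unchanged.

Suppose that Falsifier wins on $\psi$. He uses the rules of Lemma~\ref{lem:fal} and, if $s$ exists, one more. If Satisfier plays $s$ while some block is pending, he seals all pending blocks so that the parity of the $n$ sealing values differs from $s$. By Claim~\ref{cl:seal}, a reader or $\chi$ is then violated. Once $s$ has been played, all his variables are booked, so he never runs out of booked variables. If he starts, the extra idle variable supplies the additional booking he needs. The rest of the proof is unchanged.
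\end{proof}

\subsection{Other constraint languages}

\dichotomy*

We treat the two cases in turn.

\subsubsection{Schaefer languages}

The bijunctive case below is the 2-CNF result of Rahman and Watson~\cite{RW}. We include a short proof of it, based on the implication argument of~\cite{APT}, because one test decides all four cases.

\begin{proof}[Proof of the first part of Theorem~\ref{thm:dich}]
We may assume $X\neq\emptyset$, since otherwise there is at most one variable. Let $\varepsilon=1$ if Satisfier moves last, and $\varepsilon=0$ otherwise. Consider the following condition.
\begin{quote}
$(*)$ For all $x\in X$ and $b\in\{0,1\}$, there are two solutions of $\varphi$ that give the value $b$ to all of $X\setminus\{x\}$, differ on $x$, and differ on at most $\varepsilon$ variables of $Y$.
\end{quote}
If Satisfier wins, then $(*)$ holds. Indeed, Falsifier may set all of $X\setminus\{x\}$ to $b$ and keep $x$ for his last move, after which she has only $\varepsilon$ moves left.

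Condition $(*)$ can be tested in polynomial time. For each $x$, each $b$ and each choice of the exceptional variable of $Y$, take two copies of $\varphi$ that share the other variables of $Y$, and substitute constants for $X$. The result is a Horn, dual Horn, bijunctive or affine formula, and its satisfiability is decidable in polynomial time~\cite{SchaeferSat}.

It remains to show that $(*)$ is sufficient. A \emph{local solution} consists of pairwise disjoint sets $X_y\subseteq X$, for $y\in Y$, and of functions that compute each $y$ from $X_y$ and satisfy $\varphi$ for every assignment of $X$. If $\varepsilon=0$, we require all the sets $X_y$ to be empty.

A local solution gives a winning strategy. This is clear if $\varepsilon=0$. If $\varepsilon=1$, then on each of her turns Satisfier has one more unassigned variable than Falsifier. Since the sets $X_y$ are disjoint, she has an unassigned variable $y$ for which all of $X_y$ is assigned, and she plays its prescribed value. We now construct a local solution from $(*)$.

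\medskip\noindent\textbf{Horn and affine relations.}
Apply $(*)$ with $b=1$. Let $\sigma_x$ and $\tau_x$ be the two solutions, with $\sigma_x(x)=1$ and $\tau_x(x)=0$. Let $X_y=\{x:\sigma_x(y)\neq\tau_x(y)\}$. These sets are pairwise disjoint, and they are empty if $\varepsilon=0$. Fix $x_0\in X$. For $S\subseteq X$, define coordinatewise
\[
\mu_S=\bigwedge_{x\in X}\sigma_x\wedge\bigwedge_{x\in S}\tau_x\quad\text{(Horn)},
\qquad
\mu_S=\sigma_{x_0}\oplus\bigoplus_{x\in S}(\sigma_x\oplus\tau_x)\quad\text{(affine)}.
\]
Solutions are closed under conjunction in the first case and under sums of odd length in the second, so $\mu_S$ is a solution. Its zeros in $X$ are exactly $S$, and $\mu_S(y)$ depends only on $S\cap X_y$. This is a local solution. The dual Horn case follows by exchanging $0$ and $1$.

\medskip\noindent\textbf{Bijunctive relations.}
By $(*)$, each variable of $X$ takes both values among the solutions, and any two variables of $X$ take all four pairs of values. Say that $y\in Y$ is \emph{tied} to $x\in X$ if $y=x$ in all solutions or $y=\neg x$ in all solutions. By $(*)$, at most $\varepsilon$ variables are tied to each $x$. We let each tied variable follow a variable to which it is tied, and we treat its literals as literals on $X$.

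Call a literal on an untied variable of $Y$ \emph{forced} if some literal on $X$ implies it in all solutions. Two opposite literals cannot both be forced. Indeed, the two literals on $X$ implying them would never be true together. They would then be opposite literals, and the variable would be tied. Set all forced literals to true, and give the remaining untied variables their values in one fixed solution $\mu$.

As $\varphi$ is equivalent to a 2-CNF formula, it suffices to check each clause $\ell\vee\ell'$ that holds in all solutions, allowing $\ell=\ell'$. If both literals are on $X$, the clause is a tautology. If only $\ell$ is on $X$, then $\ell'$ is forced. Suppose that both are on untied variables. If $\neg\ell$ is forced then so is $\ell'$, and symmetrically. So either one of $\ell,\ell'$ is forced, or both take their values from $\mu$. In every case the clause is satisfied, and we have a local solution.
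\end{proof}

\subsubsection{Languages that are not Schaefer}

We use a standard consequence of Post's classification~\cite{Post} and of the correspondence between clones and relational clones; see~\cite{BCRV}. \emph{A Boolean relational clone that is not Schaefer contains every relation that contains both constant tuples and is closed under complementing all coordinates.} To obtain such relations, we split each variable into two shares.

\begin{lemma}\label{lem:split}
In a partitioned game, replace each variable $v$ by $v'\oplus v''$, where $v'$ and $v''$ have the same owner as $v$. If one player had fewer variables than the other, give that player one more variable, occurring in no constraint. Then the convention and the winner are unchanged.
\end{lemma}

\begin{proof}
Let $n_P$ be the original number of variables of player $P$, and let $f$ be the larger of these two numbers. Player $P$ now has $f+n_P$ variables, so the convention is preserved.

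Let $P$ be the winner of the original game. At the start, $P$ books the value $0$ for all of their shares $v'$ and for their extra variable, if there is one. This makes $f$ bookings. When the opponent completes a pair $u',u''$, player $P$ enters $u=u'\oplus u''$ as an imaginary move. When the winning strategy plays $v=c$, player $P$ books $v''=c$.

At most $f$ moves of the opponent fail to complete a pair. So, for $j>f$, the imaginary game has reached the $(j-f)$-th move of $P$ before the real $j$-th move of $P$. Lemma~\ref{lem:book} applies. At the end, each $v'\oplus v''$ equals the imaginary value of $v$, and $P$ wins.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:dich}]
Membership is proved as in Lemma~\ref{lem:member}. Take the formula $\varphi$ constructed for the chosen convention, and let $g$ be one of the idle variables. Add the literal $\neg g$ to every clause. The winner is unchanged, because the strategy of Satisfier satisfies the original clauses and the strategy of Falsifier sets $g=1$.

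Now apply Lemma~\ref{lem:split}. A clause $K(v_1,\dots,v_k)$ of $\varphi$, where $k\le3$, becomes the constraint
\[
K(v_1'\oplus v_1'',\dots,v_k'\oplus v_k'')\ \vee\ (g'=g'').
\]
Only finitely many relations arise in this way. Each contains both constant tuples and is closed under complementation, so each belongs to $\mathcal C$.
\end{proof}

For quantified constraints, every finite language that is not Schaefer is {\sf PSPACE}-complete~\cite{CKS}. The same statement fails here unless ${\sf NP}={\sf PSPACE}$. Consider the relation ``exactly one of three'' in the standard convention. If a variable of Falsifier occurs in some constraint, he wins by playing it last. Otherwise, Satisfier wins if and only if the formula is satisfiable. This game is therefore {\sf NP}-complete, by~\cite{SchaeferSat}. We leave open the classification of individual finite languages.

\end{document}
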